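\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hcc}{\dot{\mathcal H}^1}
\newcommand{\Ld}{\Delta_{\rm d}}
\newcommand{\dv}{\operatorname{div}_{\rm d}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The far field of an atomistic anti-plane crack]{A short proof of the
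far-field expansion for an atomistic anti-plane crack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74G10, 74A45, 74E15, 39A12}
\keywords{crystalline solids, fracture, asymptotic expansion, parametrix}

\begin{abstract}
Braun and Buze identified the first correction to linear elasticity around a
Mode III crack in a square lattice and proved that the remaining strain is
$O(r^{-2+\delta})$. We give a short proof of their theorem that does not use
the Green's function of the cracked lattice. The equilibrium equation is tested
with one explicit function, and the error made by this function is summed
against the solution itself. The only result quoted in the proof is the
classical expansion of the Green's function of $\Z^2$. The argument applies to
every equilibrium at any load and removes the loss $\delta$. For the small-load
minimiser it gives the rate $r^{-5/2}\log^2 r$, whose exponent had previously
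been observed numerically.
\end{abstract}
\maketitle

\section{Introduction}

An atomistic simulation of a crack needs a boundary condition, and its accuracy
is limited by how well this condition reproduces the far field of the infinite
crystal. For a Mode III crack, linear elasticity supplies the leading term
$Kr^{1/2}\sin\frac\theta2$, and the flexible boundary conditions of Sinclair
\cite{Sinclair} add a multiple of $r^{-1/2}\sin\frac\theta2$ at the next order.

A rigorous lattice model of such a crack was set up by Buze, Hudson and Ortner
\cite{BHO19}, who showed that the leading term gives the strain up to
$O(r^{-3/2+\delta})$. Building on the theory of far-field expansions in
\cite{EOS,BHO22}, Braun and Buze \cite{BB} proved that the next term is
\[
 C r^{-1/2}\sin\tfrac\theta2-\frac{K^3\phi^{(4)}(0)}{64}\,r^{-1/2}
 \Big(\log r\,\sin\tfrac\theta2+\tfrac16\sin\tfrac{5\theta}2\Big),
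\]
where $\phi$ is the pair potential, with a strain error $O(r^{-2+\delta})$.
Sinclair's ansatz therefore misses a nonlinear contribution. The corrected
field has since been used in a computer-assisted proof of lattice trapping
\cite{Qian}.

The proof in \cite{BB}, which is the only one we know of, represents the
solution through the Green's function of the cracked lattice. It starts from
the bounds on that function in \cite{BHO19}, sharpens them on annuli by means of
a symmetrised interpolation, and then expands the Green's function to the next
order. This expansion involves a discrete geometry predictor, cut off at an
intermediate length scale.

We show that these steps can all be omitted. To find the strain of a corrector
$v$ on a bond at distance $R$ from the tip, we test the equation for $v$ with
the \emph{continuum} field of a dipole on that bond, modified only around its
poles. Near the tip this test function does not solve the lattice equation,
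and we make no attempt to repair it. There it is a power series in $\omega$,
the complex square root. The error caused by the $k$th term of the series is
\[
 \big(\text{a multiple of the strain of }\omega^{-k}\text{ on the bond}\big)
 \times\sum_m v(m)\,\Ld\omega^k(m),
\]
where $\Ld$ is the lattice Laplacian. Finite energy alone gives
$|v(m)|\lesssim|m|^{1/2}$, while $|\Ld\omega^k(m)|\lesssim|m|^{k/2-4}$. So the
sum converges for $k=1,2$, and the error merely changes the coefficient of
$\omega^{-k}$ in the far field of $v$. The outcome is a single linear estimate.
One application of it yields an initial decay rate, and a second yields the
theorem. In particular, the decay theorem of \cite{BHO19} is not needed either.

Several ingredients are borrowed. The predictors, and the expansion of the
continuum Green's function in powers of $\omega$, are from \cite{BB}. The
reflection onto a double cover is from \cite{BHO19}, and the iteration that
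gives the initial decay follows \cite{EOS}. Testing with an approximate
fundamental solution is the classical parametrix method, and correcting a
continuum Green's function near its pole is common in discrete potential
theory, see for instance \cite{Kenyon}. Reading off a coefficient by pairing
with a dual singular solution is the principle behind Bueckner's weight
functions \cite{Bueckner}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:main} describes the model and states the expansion and the
linear estimate. Section~\ref{sec:concl} contains concluding remarks. The
proofs follow: Section~\ref{sec:tools} collects elementary tools,
Section~\ref{sec:linear} proves the linear estimate, and
Section~\ref{sec:nonlinear} applies it to the crack.

\section{Main results}\label{sec:main}
\subsection{The atomistic model}
We use the model of \cite{BHO19,BB}. Let
\[
 \La:=\Z^2-(\tfrac12,\tfrac12),\qquad
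 \Gamma_0:=\{(x_1,0)\mid x_1\le0\},\qquad \Rc:=\{\pm e_1,\pm e_2\}.
\]
For $m\in\La$, let $\Rc(m)$ consist of those $\rho\in\Rc$ for which the bond
$[m,m+\rho]$ does not meet the crack $\Gamma_0$. We write
$D_\rho w(m):=w(m+\rho)-w(m)$. The gradient $Dw(m)\in\R^\Rc$ has the component
$D_\rho w(m)$ if $\rho\in\Rc(m)$ and $0$ otherwise, and
$\Hcc:=\{w\colon\La\to\R\mid Dw\in\ell^2\}$.

A \emph{bond field} is a map $h\colon\La\to\R^\Rc$ with
$h_{-\rho}(m+\rho)=-h_\rho(m)$. Gradients are bond fields, and so are odd
functions of them, which we always apply componentwise. We set
\[
 \dv h(m):=\sum_{\rho\in\Rc}h_\rho(m),\qquad \Ld:=\dv D.
\]
On bond fields, $\dv$ is half of the operator ${\rm Div}$ in \cite{BB}.

In polar coordinates with $|\theta|<\pi$, let
$\omega=\omega_1+i\omega_2:=r^{1/2}e^{i\theta/2}$ and $\hat u_0:=K\omega_2$,
where $K\ge0$ is the stress intensity factor. The pair potential
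$\phi\in C^6(\R)$ is even (mirror symmetry) and normalised by $\phi''(0)=1$. The
energy difference is
\[
 \E(w):=\sum_{m\in\La}\sum_{\rho\in\Rc(m)}
 \Big(\phi\big(D_\rho\hat u_0(m)+D_\rho w(m)\big)
 -\phi\big(D_\rho\hat u_0(m)\big)\Big).
\]

\begin{definition}
An \emph{equilibrium} is a displacement $u=\hat u_0+\bar u_0$ with
$\bar u_0\in\Hcc$ and $\dv\phi'(Du)=0$ on $\La$.
\end{definition}

Every critical point $\bar u_0\in\Hcc$ of $\E$ gives an equilibrium, as one sees
by varying a single atom. The theorem of \cite{BB} concerns the
\emph{small-load minimiser} of \cite[Theorem~2.1]{BHO19}. This is the locally
unique minimiser $\bar u_0\in\Hcc$ that exists for small $K$, depends
continuously on $K$, and vanishes at $K=0$.

Throughout, the constants in $\lesssim$ and $O(\cdot)$ may depend on the data
and on the solution under consideration, but not on lattice sites or radii.

\subsection{The expansion and the decay of the corrector}
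Following \cite{BB}, we put
\begin{equation}\label{eq:predictors}
 \hat u_1:=-\frac{K^3\phi^{(4)}(0)}{64}\,r^{-1/2}
 \Big(\log r\,\sin\tfrac\theta2+\tfrac16\sin\tfrac{5\theta}2\Big),\qquad
 \hat u_2:=Cr^{-1/2}\sin\tfrac\theta2,
\end{equation}
and define the correctors by
$u=\hat u_0+\hat u_1+\bar u_1=\hat u_0+\hat u_1+\hat u_2+\bar u_2$. With
$\beta:=\phi^{(4)}(0)/6$ and
\begin{equation}\label{eq:fg}
 f:=\Ld(\hat u_0+\hat u_1)+\beta\dv\big((D\hat u_0)^3\big),\qquad
 g:=\phi'(Du)-Du-\beta(D\hat u_0)^3,
\end{equation}
the equilibrium equation says that $v=\bar u_1$ solves
\begin{equation}\label{eq:linear}
 \Ld v+\dv g+f=0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\ge0$ and let $u$ be an equilibrium. Then the series
\begin{equation}\label{eq:C}
 C:=\frac1\pi\sum_{m\in\La}
 \Big(f\,\omega_2+\bar u_1\,\Ld\omega_2-\tfrac12\,g\cdot D\omega_2\Big)(m)
\end{equation}
converges absolutely. With this constant in \eqref{eq:predictors}, we have
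$\bar u_2\in\Hcc$ and
\begin{equation}\label{eq:main}
 |D\bar u_2(s)|\lesssim|s|^{-2},\qquad s\in\La.
\end{equation}
More precisely, there is $C'\in\R$ such that
\begin{equation}\label{eq:refined}
 \big|D\big(\bar u_2-C'r^{-1}\cos\theta\big)(s)\big|
 \lesssim|s|^{-5/2}\log^2(2+|s|).
\end{equation}
\end{theorem}

Estimate \eqref{eq:main} contains \cite[Theorem~2.4]{BB}, where the bound is
$|s|^{-2+\delta}$. Either bound can hold for at most one value of $C$, so the
predictor $\hat u_2$ is the same. Remark~\ref{rem:constant} converts
\eqref{eq:C} into the lattice sum given in \cite{BB}.

\begin{corollary}\label{cor:odd}
If $u(m_1,m_2)+u(m_1,-m_2)$ is constant, then $C'=0$, so that
\[
 |D\bar u_2(s)|\lesssim|s|^{-5/2}\log^2(2+|s|).
\]
This applies to the small-load minimiser for all sufficiently small $K$.
\end{corollary}

Both results are proved in Section~\ref{sec:nonlinear}.

\subsection{A linear estimate on the double cover}\label{sec:cover}
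We remove the crack faces by reflection. Let $\Sc$ be the double cover of the
punctured plane, with points $x=(r,\theta)$, where $r>0$ and
$\theta\in\R/4\pi\Z$. We write $|x|:=r$, and $x-y$ denotes the difference of the
projections of $x$ and $y$ to the plane. Derivatives are taken in the planar
coordinates. The function $\omega=r^{1/2}e^{i\theta/2}$ is a holomorphic
bijection from $\Sc$ to $\mathbb C\setminus\{0\}$.

Let $\Mc\subset\Sc$ be the set of points above $\La$. For $m\in\Mc$ and every
$\rho\in\Rc$, the site $m+\rho\in\Mc$ is defined by lifting the straight bond.
On $\Mc$ we define $D$, $\dv$ and $\Ld$ as before, but with no bond removed.
The involutions
\[
 \mu\colon\theta\mapsto2\pi-\theta,\qquad \iota\colon\theta\mapsto\theta+2\pi
\]
preserve $\Mc$ and its bonds, and $\omega\circ\mu=-\overline\omega$,
$\omega\circ\iota=-\omega$.

We identify $\La$ with the part $|\theta|<\pi$ of $\Mc$, so that $\Mc$ is the
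disjoint union of $\La$ and $\mu(\La)$, and we extend $u$ by $u\circ\mu=u$. If
$m\in\La$ and $\rho\notin\Rc(m)$, then $m+\rho=\mu(m)$. Hence, for
$\mu$-invariant functions, the two meanings of $D$ agree on $\La$. The formulae
for $\hat u_0,\hat u_1,\hat u_2$ define smooth functions on $\Sc$ that are
invariant under $\mu$ and change sign under $\iota$. Thus, with \eqref{eq:fg}
read on $\Mc$, equation \eqref{eq:linear} holds on $\La$, and by symmetry on all
of $\Mc$. Moreover, $f\circ\iota=-f$.

The following estimate concerns an arbitrary solution of \eqref{eq:linear}. For
real or complex $w$, and for $m,s\in\Mc$, we put
\[
 L[w]:=fw+v\,\Ld w-\tfrac12\,g\cdot Dw,\qquad
 \gamma(m):=|g(m)|+|m|^{-5/2},\qquad
 \kappa_s(m):=\frac{(|m|/|s|)^{1/2}}{(1+|m-s|)^2}.
\]
From now on, sums run over $\Mc$ unless stated otherwise.

\begin{prop}\label{prop:linear}
Let $v,f\colon\Mc\to\R$ and a bond field $g$ satisfy \eqref{eq:linear} on
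$\Mc$. Suppose that $Dv,g\in\ell^2$, $|f(m)|\lesssim|m|^{-7/2}$ and
$f\circ\iota=-f$. Fix an integer $n\ge1$ and set
\[
 c_k(R):=\frac1{2\pi k}\sum_{|m|\le R/4}L[\omega^k](m).
\]
Then, for all $\tau\in\Rc$ and all $s\in\Mc$ with $R:=|s|$ large enough,
\begin{multline}\label{eq:estimate}
 \Big|D_\tau v(s)-\re\sum_{1\le k<n}c_k(R)\,D_\tau(\omega^{-k})(s)\Big|\\
 \lesssim R^{-1-n/2}\sum_{|m|\le R/4}\gamma(m)|m|^{n/2-1}
 +\sum_{|m|>R/4}\gamma(m)\kappa_s(m).
\end{multline}
\end{prop}

The proof is given in Section~\ref{sec:linear}. We will use the cases $n=1$ and
$n=3$.

\section{Conclusions and outlook}\label{sec:concl}
At the order considered, the discrete geometry of the tip affects the far field
only through the constant $C$. It can therefore be left inside a convergent sum,
the middle term of \eqref{eq:C}, and need not be resolved in a Green's function.

The simulations in \cite[Section~3.1]{BB} show the exponent $-5/2$, and it is
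left open there whether this is an effect of the finite domain.
Corollary~\ref{cor:odd} establishes this rate on the infinite lattice, up to
logarithms, for antisymmetric equilibria. We do not decide whether the factor
$\log^2$ is needed, or whether there are equilibria with $C'\ne0$. The
reflection relies on nearest-neighbour anti-plane interactions, so vectorial
models would need a different treatment of the crack faces.

\section{Proofs: Setup and tools}\label{sec:tools}
\subsection{Smooth functions on the lattice}
On the four bonds at a site $m\in\Mc$ we have $|x|\ge\frac12$, and $|x|$ is
comparable to $|m|$. If $w$ is smooth near these bonds, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 |Dw(m)|\lesssim\sup|\nabla w|,\qquad
 |\Ld w(m)-\Delta w(m)|\lesssim\sup|\nabla^4w|,
\end{equation}
with suprema over the four bonds. We measure test functions by
\[
 N[w](m):=|m|^{-1}|w(m)|+|Dw(m)|+|m|^3|\Ld w(m)|.
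\]
By \eqref{eq:taylor}, if $w$ is harmonic near the four bonds, then
\begin{equation}\label{eq:N}
 N[w](m)\lesssim\max_{0\le j\le4}\ |m|^{j-1}\sup|\nabla^jw|.
\end{equation}
The right-hand side will be controlled by the Cauchy estimates: if $w$ is
harmonic on a disc of radius $t$ about $x$, then
$|\nabla^jw(x)|\lesssim t^{-j}\sup|w|$, with the supremum over that disc.

\subsection{Summation by parts}
\begin{lemma}\label{lem:parts}
Let $w\colon\Mc\to\R$. If $Dw\in\ell^2$, then $w(m)=o(|m|^{1/2})$ as
$|m|\to\infty$. Furthermore, for a bond field $h$,
\[
 \lim_{T\to\infty}\sum_{|m|\le T}\big(w\dv h+\tfrac12\,h\cdot Dw\big)(m)=0
\]
in each of the following cases:
\[
 \text{\rm(i)}\ \ h\in\ell^2\text{ and }|w|\lesssim|m|^{-1/2};\qquad
 \text{\rm(ii)}\ \ |h|\lesssim|m|^{-3/2}\text{ and }Dw\in\ell^2.
\]
\end{lemma}
\begin{proof}
Join $m$ to a fixed site by a path of $O(|m|)$ distinct bonds. Given
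$\varepsilon>0$, the $\ell^2$ norm of $Dw$ outside some finite set is at most
$\varepsilon$. Cauchy--Schwarz along the path gives
$|w(m)|\lesssim M_\varepsilon+\varepsilon|m|^{1/2}$ with $M_\varepsilon$
independent of $m$. This proves the first claim.

The sum in the second claim equals
$\frac12\sum_{|m|\le T}\sum_\rho h_\rho(m)\big(w(m)+w(m+\rho)\big)$. Bonds with
both ends in $\{|m|\le T\}$ cancel, and $O(T)$ bonds remain. In case (i) they
contribute $O(\|h\|_{\ell^2(\{|m|\ge T-1\})})$, by Cauchy--Schwarz. In case (ii)
they contribute $T\cdot T^{-3/2}\cdot o(T^{1/2})$. Both tend to zero.
\end{proof}

\subsection{The homogeneous lattice Green's function}
Let $a\colon\Z^2\to\R$ be one quarter of the potential kernel of simple random
walk. It satisfies $\Ld a=\delta_0$ on the perfect lattice $\Z^2$ and, for a
constant $a_0$ and in complex notation,
\[
 a(z)=\frac1{2\pi}\log|z|+a_0-\frac{\re z^4}{24\pi|z|^6}+O(|z|^{-4});
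\]
see \cite{FU} and \cite[Section~1]{KS}. Put $b:=a-\frac1{2\pi}\log|\cdot|$. We
estimate differences of the explicit terms by their derivatives, and
differences of the remainder by its size. For $j=1,2$ this gives
\begin{equation}\label{eq:ab}
 |D^ja(z)|\lesssim(1+|z|)^{-j}\quad(z\in\Z^2),\qquad
 |D^jb(z)|\lesssim|z|^{-2-j}\quad(|z|\ge3).
\end{equation}

\section{Proofs: The linear estimate}\label{sec:linear}
\subsection{The test function}
Fix $\tau\in\Rc$ and $s\in\Mc$ with $R=|s|$ large, and let $s':=s+\tau$. The
continuum field of a dipole on this bond is
\[
 \Psi(x):=\frac1{2\pi}\log
 \left|\frac{\omega(x)-\omega(s')}{\omega(x)-\omega(s)}\right|,
\]
which is harmonic on $\Sc\setminus\{s,s'\}$. We replace its two logarithmic
poles by their lattice versions.

\begin{lemma}\label{lem:test}
There is $\Phi\colon\Mc\to\R$, equal to $\Psi$ for $|m|\le R/2$, such that
$E:=\Ld\Phi-\delta_{s'}+\delta_s$ and $\Phi$ satisfy
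\begin{equation}\label{eq:outer}
 |m|^{-1}|\Phi(m)|+|D\Phi(m)|+|m|^3|E(m)|\lesssim\kappa_s(m)
 \qquad\text{for }|m|>R/4.
\end{equation}
\end{lemma}
\begin{proof}
For $t<1$ let $U_t\subset\Sc$ be the open disc of radius $tR$ about $s$. It
projects bijectively onto a planar disc, so it is disjoint from $\iota(U_t)$.

\emph{Bounds on $\Psi$.} If $x\notin U_{1/32}$, then $\omega(x)/\omega(s)$ lies
outside a fixed neighbourhood of $1$, so
$|\omega(x)-\omega(s)|\gtrsim|x|^{1/2}+R^{1/2}$. Since
$|\omega(s')-\omega(s)|\lesssim R^{-1/2}$, it follows that
$|\Psi(x)|\lesssim R^{-1/2}|x|^{-1/2}$. The Cauchy estimates on discs of radius
$|x|/64$ give
\begin{equation}\label{eq:Psi}
 |\nabla^j\Psi(x)|\lesssim R^{-1/2}|x|^{-1/2-j},\qquad x\notin U_{1/16}.
\end{equation}
In particular, $\Psi^*:=\Psi\circ\iota$ is harmonic on $U_{1/2}$, with
$|\nabla^j\Psi^*|\lesssim R^{-1-j}$ there. As $\omega(x)^2-\omega(s)^2=x-s$, we
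also have
\begin{equation}\label{eq:sheets}
 \Psi(x)+\Psi^*(x)=\frac1{2\pi}\big(\log|x-s'|-\log|x-s|\big).
\end{equation}

\emph{Definition of $\Phi$.} For sites $m\in U_{1/2}$, put
\[
 A(m):=a(m-s')-a(m-s)-\Psi^*(m).
\]
Take a smooth cut-off $\eta$ with $\eta=1$ on $U_{1/8}$, $\eta=0$ outside
$U_{1/4}$ and $|\nabla^j\eta|\lesssim R^{-j}$, and set
\[
 \Phi:=\eta A+(1-\eta)\Psi,
\]
where a term is omitted if its cut-off factor vanishes. Clearly $\Phi=\Psi$ for
$|m|\le R/2$. To prove \eqref{eq:outer}, let $|m|>R/4$ and note that
$d:=1+|m-s|\lesssim|m|$.

\emph{Sites $m\in U_{1/10}$.} Here $|m|$ is comparable to $R$, and $\Phi=A$ at
$m$ and its neighbours. By \eqref{eq:ab} and \eqref{eq:taylor},
\[
 |\Phi(m)|\lesssim d^{-1},\qquad |D\Phi(m)|\lesssim d^{-2},\qquad
 |E(m)|=|\Ld\Psi^*(m)|\lesssim R^{-5}.
\]
The left-hand side of \eqref{eq:outer} is therefore $O(d^{-2})$, as required.

\emph{Sites $m\notin U_{1/10}$.} Here $E=\Ld\Phi$, and $\Phi=\Psi+\eta q$ with
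$q:=A-\Psi$. The left-hand side of \eqref{eq:outer} is thus at most
$N[\Psi](m)+N[\eta q](m)$. By \eqref{eq:N} and \eqref{eq:Psi},
\[
 N[\Psi](m)\lesssim R^{-1/2}|m|^{-3/2}\lesssim\kappa_s(m).
\]
The term $N[\eta q](m)$ vanishes unless $m\in U_{1/3}$. For such $m$,
\eqref{eq:sheets} shows that $q=(D_{-\tau}b)(\,\cdot-s)$ near $m$, so
\eqref{eq:ab} gives $|q|\lesssim R^{-3}$ and $|Dq|\lesssim R^{-4}$. Also
$\Ld q=-\Ld(\Psi+\Psi^*)=O(R^{-5})$ by \eqref{eq:taylor}. Hence
\[
 \Ld(\eta q)=\eta\,\Ld q+D\eta\cdot Dq+q\,\Ld\eta=O(R^{-5}),
\]
and so $N[\eta q](m)\lesssim R^{-2}\lesssim\kappa_s(m)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}
\begin{proof}
Lemma~\ref{lem:parts} gives $|v(m)|\lesssim|m|^{1/2}$. Consequently,
\begin{equation}\label{eq:weights}
 |f|\lesssim|m|^{-1}\gamma,\quad |g|\le\gamma,\quad |v|\lesssim|m|^3\gamma,
 \qquad\text{and hence}\qquad |L[w]|\lesssim\gamma\,N[w].
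\end{equation}
For fixed $s$, \eqref{eq:outer} shows that $\Phi$, $D\Phi$ and $E$ are
$O(|m|^{-1/2})$, $O(|m|^{-3/2})$ and $O(|m|^{-9/2})$, respectively. We apply
Lemma~\ref{lem:parts}(i) to $(h,w)=(Dv+g,\Phi)$, for which $\dv h=-f$, and
Lemma~\ref{lem:parts}(ii) to $(h,w)=(D\Phi,v)$. This gives
\[
 \sum_m\big(-f\Phi+\tfrac12(Dv+g)\cdot D\Phi\big)=0,\qquad
 D_\tau v(s)+\sum_m\big(vE+\tfrac12\,Dv\cdot D\Phi\big)=0,
\]
where the sums converge absolutely. Subtracting, we obtain
\begin{equation}\label{eq:representation}
 D_\tau v(s)=-\sum_m\big(f\Phi+vE-\tfrac12\,g\cdot D\Phi\big).
\end{equation}
By \eqref{eq:weights} and \eqref{eq:outer}, the sites with $|m|>R/4$ contribute
at most a constant times the last sum in \eqref{eq:estimate}. The other sites
contribute exactly $-\sum_{|m|\le R/4}L[\Psi](m)$.

For $|x|\le R/2$, the power series of the logarithm gives
\begin{equation}\label{eq:series}
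 \Psi(x)=\frac1{2\pi}\log\left|\frac{\omega(s')}{\omega(s)}\right|
 -\re\sum_{k\ge1}\frac{\omega(x)^k}{2\pi k}\,D_\tau(\omega^{-k})(s).
\end{equation}
The constant term contributes nothing, because $L[1]=f$ changes sign under
$\iota$. The terms with $k<n$ contribute
$\re\sum_{1\le k<n}c_k(R)D_\tau(\omega^{-k})(s)$. Let $\Psi_n$ be the rest of
\eqref{eq:series}. It is harmonic, and since
$|D_\tau(\omega^{-k})(s)|\le\frac k2(R-1)^{-1-k/2}$, summing a geometric series
gives
\[
 |\Psi_n(x)|\lesssim R^{-1-n/2}|x|^{n/2},\qquad |x|\le R/2.
\]
The Cauchy estimates on discs of radius $|x|/2$, together with \eqref{eq:N},
yield $N[\Psi_n](m)\lesssim R^{-1-n/2}|m|^{n/2-1}$ for $|m|\le R/4$. By
\eqref{eq:weights}, the contribution of $\Psi_n$ is at most a constant times
the first term on the right of \eqref{eq:estimate}.
\end{proof}

\section{Proofs: The atomistic model}\label{sec:nonlinear}
Let $u$ be an equilibrium, extended to $\Mc$ as in Section~\ref{sec:cover}. Let
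$v:=\bar u_1$, and let $f$ and $g$ be given by \eqref{eq:fg}. Since
$|D\hat u_1|\lesssim|m|^{-3/2}\log(2+|m|)$, we have $Dv\in\ell^2$. In
particular, $Dv$ and $Du$ are bounded.

\subsection{The residuals}
\begin{lemma}\label{lem:residual}
We have $|f|\lesssim|m|^{-7/2}$ and
\begin{equation}\label{eq:gamma}
 \gamma\lesssim|m|^{-5/2}\log(2+|m|)+|m|^{-1}|Dv|+|Dv|^3.
\end{equation}
\end{lemma}
\begin{proof}
We first check the equation for $\hat u_1$ that was found in \cite{BB}. From
\[
 \nabla\hat u_0=\tfrac K2r^{-1/2}\big(-\sin\tfrac\theta2,\cos\tfrac\theta2\big),
 \qquad
 \partial_1^2\hat u_0=-\partial_2^2\hat u_0=\tfrac K4r^{-3/2}\sin\tfrac{3\theta}2
\]
we obtain
\[
 Q:=3\sum_{j=1}^2(\partial_j\hat u_0)^2\,\partial_j^2\hat u_0
 =-\tfrac{3K^3}{16}r^{-5/2}\cos\theta\,\sin\tfrac{3\theta}2
 =-\tfrac{3K^3}{32}r^{-5/2}\big(\sin\tfrac\theta2+\sin\tfrac{5\theta}2\big).
\]
The identity
$\Delta(r^\alpha\sin\nu\theta)=(\alpha^2-\nu^2)r^{\alpha-2}\sin\nu\theta$ and
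its derivative in $\alpha$ give
\[
 \Delta\Big(r^{-1/2}\big(\log r\,\sin\tfrac\theta2
 +\tfrac16\sin\tfrac{5\theta}2\big)\Big)
 =-r^{-5/2}\big(\sin\tfrac\theta2+\sin\tfrac{5\theta}2\big).
\]
Thus $\Delta\hat u_1=-\beta Q$. As $\Delta\hat u_0=0$, \eqref{eq:taylor} gives
$\Ld(\hat u_0+\hat u_1)=-\beta Q+O(|m|^{-7/2})$. On the other hand, cubing and
adding the four expansions
\[
 D_{\pm e_j}\hat u_0=\pm\partial_j\hat u_0+\tfrac12\partial_j^2\hat u_0
 +O(|m|^{-5/2})
\]
gives $\dv((D\hat u_0)^3)=Q+O(|m|^{-7/2})$. This proves the bound on $f$.

Since $\phi\in C^6$ is even, $\phi'(t)=t+\beta t^3+O(|t|^5)$ for bounded $t$.
Using $|D\hat u_0|\lesssim|m|^{-1/2}$ and the boundedness of $D\bar u_0$, we
find
\[
 |g|\lesssim|Du|^5+\big|(Du)^3-(D\hat u_0)^3\big|
 \lesssim|m|^{-5/2}+|m|^{-1}|D\bar u_0|+|D\bar u_0|^3.
\]
Inserting $D\bar u_0=D\hat u_1+Dv$ yields \eqref{eq:gamma}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
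\begin{proof}
By \eqref{eq:gamma} we have $g\in\ell^2$, so all the hypotheses of
Proposition~\ref{prop:linear} hold. Let $R=|s|$ be large. We have
$\kappa_s(m)\lesssim(1+|m-s|)^{-2}$ for $|m|\le2R$, and
$\kappa_s(m)\lesssim R^{-1/2}|m|^{-3/2}$ for $|m|>2R$. Therefore
$\kappa_s\lesssim1$ and
$\sum_{|m|>R/4}|m|^{-1}\kappa_s(m)\lesssim R^{-1}\log R$. With
$W(t):=\sup_{|m|\ge t}|Dv(m)|$, it follows from \eqref{eq:gamma} that
\begin{equation}\label{eq:far}
 \sum_{|m|>R/4}\gamma\,\kappa_s\lesssim R^{-5/2}\log^2R
 +\Big(R^{-1}\log R+\sum_{|m|>R/4}|Dv|^2\Big)\,W(R/4).
\end{equation}

\emph{Step 1: initial decay.} We use \eqref{eq:estimate} with $n=1$. By
\eqref{eq:gamma}, $Dv\in\ell^2$ and Cauchy--Schwarz, the sum
$\sum_m\gamma(m)|m|^{-1/2}$ is finite. The bracket in \eqref{eq:far} tends to
zero as $R\to\infty$. Hence there are $M$ and $R_1$ such that
$|Dv(s)|\le MR^{-3/2}+\frac1{16}W(R/4)$ whenever $R=|s|\ge R_1$. The right-hand
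side is non-increasing in $R$, so $Y(t):=t^{3/2}W(t)$ satisfies
\[
 Y(t)\le M+\tfrac12\,Y(t/4),\qquad t\ge R_1.
\]
As $Y$ is bounded on $(0,R_1]$, iteration shows that it is bounded on
$(0,\infty)$. Thus $|Dv|\lesssim|m|^{-3/2}$, and \eqref{eq:gamma} becomes
\begin{equation}\label{eq:gamma2}
 \gamma(m)\lesssim|m|^{-5/2}\log(2+|m|).
\end{equation}

\emph{Step 2: the expansion.} We use \eqref{eq:estimate} with $n=3$. By
\eqref{eq:gamma2}, both terms on its right-hand side are
$O(R^{-5/2}\log^2R)$. For $k=1,2$, \eqref{eq:N} and \eqref{eq:weights} give
\[
 |L[\omega^k]|\lesssim\gamma\,|m|^{k/2-1}\lesssim|m|^{(k-7)/2}\log(2+|m|).
\]
So $c_k:=\frac1{2\pi k}\sum_mL[\omega^k](m)$ converges absolutely, and
$|c_k-c_k(R)|\lesssim R^{(k-3)/2}\log R$. Since
$|D_\tau(\omega^{-k})(s)|\lesssim R^{-1-k/2}$, we may replace $c_k(R)$ by $c_k$
and conclude that
\begin{equation}\label{eq:expansion}
 \big|D\big(v-\re(c_1\omega^{-1}+c_2\omega^{-2})\big)(s)\big|
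 \lesssim R^{-5/2}\log^2R.
\end{equation}

It remains to identify the coefficients. As $u$, $\hat u_0$ and $\hat u_1$ are
$\mu$-invariant, $L[w\circ\mu]=L[w]\circ\mu$. Together with
$\omega\circ\mu=-\overline\omega$, this gives $c_k=(-1)^k\overline{c_k}$. Hence
$C':=c_2$ is real, and
\[
 c_1=\frac i{2\pi}\sum_{m\in\Mc}L[\omega_2](m)
 =\frac i\pi\sum_{m\in\La}L[\omega_2](m)=iC.
\]
Therefore $\re(c_1\omega^{-1})=\hat u_2$ and
$\re(c_2\omega^{-2})=C'r^{-1}\cos\theta$. Restricted to $\La$, estimate
\eqref{eq:expansion} is \eqref{eq:refined} for large $|s|$, and the finitely
many other sites are absorbed into the constant. Finally, \eqref{eq:refined}
implies \eqref{eq:main}, and hence $\bar u_2\in\Hcc$.
\end{proof}

\begin{remark}\label{rem:constant}
In \cite{BB} the constant is expressed through a field $g_1$ on the intact
bonds of $\La$ with $|g_1|\lesssim|m|^{-5/2}\log(2+|m|)$ and
$\sum_\La(D\bar u_1-g_1)\cdot Dw=0$ for all $w\in\Hcc$. Let $g_1$ be any such
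field. Antisymmetrising it does not change its pairing with gradients, so we
may take it to be a bond field. After reflection, Step~2 applies with $(f,g)$
replaced by $(0,-g_1)$, and gives
\[
 C=\frac1\pi\sum_\La\big(\bar u_1\,\Ld\omega_2+\tfrac12\,g_1\cdot D\omega_2\big).
\]
The functional $w\mapsto\sum_\La w\,\Ld\omega_2$ vanishes on constants, since
$\omega_2$ is odd in $x_2$. It is bounded on $\Hcc$ by the path estimate in the
proof of Lemma~\ref{lem:parts}. It therefore equals
$\frac12\sum_\La D\chi\cdot Dw$ for some $\chi\in\Hcc$. Then
$\Ld(\omega_2+\chi)=0$, which is the equation for the factor $\hat G_1^m$ of the
discrete geometry predictor in \cite{BB}. Taking $w=\bar u_1$ and using
$\sum_\La D\chi\cdot D\bar u_1=\sum_\La g_1\cdot D\chi$, we obtain
\[
 C=\frac1{2\pi}\sum_\La g_1\cdot D(\omega_2+\chi).
\]
Up to the normalisation of the prefactor, this is the formula in \cite{BB}.
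\end{remark}

\subsection{Proof of Corollary~\ref{cor:odd}}
\begin{proof}
On $\La$ the three predictors are odd in $x_2$. Hence
$\tilde u(m):=-u(m_1,-m_2)$ is also an equilibrium, and by \eqref{eq:refined}
the difference $w:=u-\tilde u$ satisfies
\[
 Dw=2C'D(r^{-1}\cos\theta)+o(|m|^{-2}).
\]
Since $D(r^{-1}\cos\theta)$ is not $o(|m|^{-2})$, a constant $w$ forces $C'=0$.

For the small-load minimiser, $\|Du\|_{\ell^\infty}\to0$ as $K\to0$. For small
$K$, all components of $Du$ and $D\tilde u$ thus lie in an interval on which
$\phi''\ge\frac12$. The bond field $h:=\phi'(Du)-\phi'(D\tilde u)$ then
satisfies
\[
 \dv h=0,\qquad |h|\lesssim|Dw|\lesssim|m|^{-2},\qquad
 h\cdot Dw\ge\tfrac12|Dw|^2.
\]
After extension to $\Mc$, Lemma~\ref{lem:parts}(ii) gives $\sum_mh\cdot Dw=0$.
Hence $Dw=0$, and $w$ is constant.
\end{proof}

\end{document}
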